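# Dimension-independent verification and fidelity estimation of bipartite states with non-adaptive measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum technologies increasingly rely on entanglement between large systems, such as pairs of squeezed spins. Verifying these states is simplest when neither party has to wait for the other's result, but for general states the known non-adaptive measurements need more copies as the local dimension $d$ grows. Here we remove this growth. Every pure two-qudit state can be verified non-adaptively with a spectral gap of at least $2/5$, using one auxiliary qubit per party, and no non-adaptive method can guarantee more than $1/2$. The same measurements directly estimate the fidelity. Projective measurements on the qudits alone still give a gap above $1/20$. We also show that two parties are the limit: for $n$ qudits, the optimal non-adaptive gap of almost every state is $d^{2-n}$, up to a factor linear in $n$.

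## I. Introduction

An entangled state is only useful once we can trust that it has been prepared. Tomography provides this trust at a cost that rises quickly with the size of the system. Direct fidelity estimation [1] and quantum state verification [2] reduce the cost by asking only how well the source matches a known target.

In verification, each copy is subjected to a randomly chosen local test that the target always passes. For two qudits, the number of copies is independent of the dimension if one party may choose a measurement after hearing the other's outcome [3–5]. This requires the second system to be stored while the message travels and the apparatus is reset. Non-adaptive tests, whose outcomes are only compared afterwards, avoid this requirement.

Rundle [6] proposed extending the non-adaptive two-qubit strategy of Ref. [2] to arbitrary dimension, and evaluated the resulting operators numerically for two-qudit squeezed states. Li *et al.* [7] later proved that two non-adaptive settings suffice for any bipartite pure state, with a number of copies proportional to $d$. To our knowledge, no non-adaptive strategy has been shown to avoid this growth for all states.

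Here we construct such a strategy. It verifies any two-qudit pure state to infidelity $\epsilon$, with failure probability $\delta$, from at most $\lceil\frac52\epsilon^{-1}\ln\delta^{-1}\rceil$ copies. The constant $5/2$ cannot be lowered below $2$.

We first set out the model and review the existing methods. We then give the two-qudit strategy, a version that needs no auxiliary systems, and the resulting fidelity estimator. Finally, we determine how the cost depends on $d$ for any number of parties. The longer derivations are in the appendices.

## II. The model: Target states and non-adaptive tests

The squeezed states of Ref. [6] are obtained by applying $e^{-i\tau J_z\otimes J_z}$ to two spin coherent states. Their Schmidt coefficients change greatly with $\tau$, so we make no assumption about them and consider any target

$$
|\psi\rangle=\sum_{k=0}^{d-1}s_k|kk\rangle,\qquad s_0\ge s_1\ge\dots\ge0,\qquad p_k=s_k^2 . \tag{1}
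$$

We write $[v]=|v\rangle\langle v|$ for any vector $v$, and $\hat v$ for its normalization, with $\hat 0=0$.

In a *non-adaptive strategy*, shared randomness assigns each party a measurement with finitely many outcomes. Unless stated otherwise, this may be any positive operator-valued measure (POVM). The copy is then accepted or rejected, possibly at random, on the basis of the settings and outcomes. The target must never be rejected.

Let $R$ be the average rejection operator, so that $\Omega=1-R$ is the usual verification operator. The *gap* is the largest $\nu$ for which

$$
R\ge\nu\,(1-[\psi]). \tag{2}
$$

Independent copies with infidelity at least $\epsilon$ pass $M$ tests with probability at most $\delta$ when [2]

$$
M=\left\lceil\frac{\ln\delta}{\ln(1-\nu\epsilon)}\right\rceil\le\left\lceil\frac{\ln\delta^{-1}}{\nu\epsilon}\right\rceil . \tag{3}
$$

We will use Naimark's construction in the following form. Suppose at most $L$ vectors $b_y\in\mathbb C^r$ satisfy $\sum_y[b_y]=1$. Padded with zero vectors, they are the columns of an $r\times L$ matrix with orthonormal rows. Completing this matrix to a unitary gives an orthonormal basis of $\mathbb C^L$ whose projections onto $\mathbb C^r$ are the $b_y$. A rank-one qudit POVM with at most $2d$ outcomes is therefore a basis measurement on the qudit and one auxiliary qubit.

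## III. Existing verification methods

### A. Special cases

Product states are verified with $\nu=1$. For maximally entangled states, the optimal gap $d/(d+1)$ is reached non-adaptively [8]. For the remaining two-qubit states, the optimal non-adaptive projective strategy has $\nu=1/(2+s_0s_1)$, which can be arbitrarily close to $2/5$ [2].

Unequal Schmidt coefficients can also be compensated with local POVMs, as in the fidelity bounds of Ref. [9]. However, a filter that makes the whole state maximally entangled succeeds with probability only $d\,p_{d-1}$.

### B. General two-qudit states

With communication, the strategies of Refs. [3,4] reach $\nu=2/(2+p_0+p_1)$. Without it, the strategy of Ref. [7] has $\nu=\frac12(1-\sqrt{1-1/d})\approx1/(4d)$.

Reference [6] combines a Schmidt-basis test with a phase average of $1-\sum_{i=1}^{d-1}[\phi_i]$, where the $\phi_i$ are product states orthogonal to the target. These states are in general not orthogonal to each other. For example, in the qutrit construction with $\theta_3=0$, the two vectors on each side have an overlap proportional to $\sqrt{\sin\theta_1\cos\theta_1\cos\theta_2}$, in the notation used there. This is non-zero at full Schmidt rank.

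The operator being averaged then has a negative eigenvalue, so it is not itself a test, and no local measurement realizing the average is given. One can instead test a single $\phi_i$ on each copy. The trace of $R$ on the span of the $|kk\rangle$ is then at most $1$, which forces $\nu\le1/(d-1)$.

### C. More than two parties

With adaptive local measurements, every $n$-qudit state can be verified with gap at least $2^{1-n}$ [10], and every $n$-qubit state with a gap of order $1/n$ [11]. Reference [11] also shows that certain targets need exponentially many copies without adaptivity. Typical states can nevertheless be certified efficiently and non-adaptively if the target may occasionally be rejected [12–14]. We keep the requirement that it never is.

## IV. Two-qudit states

### A. Efficient quantum-state verification

We will show that *every entangled two-qudit target has a non-adaptive strategy, using one auxiliary qubit per party, with*

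$$
R=\nu\,(1-[\psi]),\qquad \nu=\frac{2}{4+p_0+p_1}\ \ge\ \frac25 . \tag{4}
$$

If Alice measures vectors whose entries differ only by signs, Bob is left with a state $\sum_k\pm s_k|k\rangle$. Guessing this whole state would cost a factor of order $d$. Once it is restricted to two levels, only one relative sign matters, and guessing that costs a factor of two. Reading out a single relative sign is also the mechanism of the hidden matching problem [15], and pairwise comparison of amplitudes underlies Ref. [12]. What we need is a measurement that compares all pairs with the right weights, however uneven the $p_k$ are.

We begin with two simplifications. First, we may assume that every $s_k>0$. Otherwise each party adds the unused levels $|k\rangle$ as extra outcomes, and we reject with probability $\nu$ whenever one occurs. This extends $R$ by $\nu$ times the identity on the rest of the space.

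Second, we average over phases, as in Refs. [2,6]. The parties share independent, uniformly random cube roots of unity $z_k$. Alice rotates her measurement by $\mathrm{diag}(z_k)$ and Bob rotates his by $\mathrm{diag}(\bar z_k)$, which leaves the target unchanged. The operator $|jk\rangle\langle j'k'|$ acquires the factor $z_j\bar z_k\bar z_{j'}z_{k'}$. Every exponent lies between $-2$ and $2$, so the mean vanishes unless $(j,j')=(k,k')$ or $(j,k)=(j',k')$.

The average of a rejection operator $T$ thus keeps only its block on $\mathcal D=\mathrm{span}\{|kk\rangle\}$ and its diagonal entries $\langle jk|T|jk\rangle$ with $j\ne k$. We write vectors in $\mathcal D$ as $|f\rangle=\sum_ks_kf_k|kk\rangle$, so that constant $f$ corresponds to the target, and define

$$
V(f)=\langle f|(1-[\psi])|f\rangle=\sum_{k<l}p_kp_l|f_k-f_l|^2=\min_c\sum_kp_k|f_k-c|^2 . \tag{5}
$$

We can now construct the main test, which we call the *pair test*. Let $N$ be the power of two with $d\le N<2d$. Let $H$ be a Hadamard matrix of order $N$, so that $H_{xk}=\pm1$ and its columns are orthogonal. Alice measures the POVM with vectors

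$$
|a_x\rangle=\frac1{\sqrt N}\sum_{k=0}^{d-1}H_{xk}|k\rangle,\qquad x=0,\dots,N-1 . \tag{6}
$$

For Bob, divide the circle $\mathbb R/\mathbb Z$ into arcs $I_k$ of length $p_k$. Choose $t$ uniformly on the circle, and let

$$
w_{kl}=\text{length of }\ I_k\cap(t-I_l). \tag{7}
$$

The reflection $y\mapsto t-y$ preserves length and is its own inverse. For fixed $y$, the point $t-y$ is uniformly distributed. Hence

$$
w_{kl}=w_{lk},\qquad\sum_lw_{kl}=p_k,\qquad\mathbb E\,w_{kl}=p_kp_l . \tag{8}
$$

Bob measures the vectors

$$
|b^\pm_{kl}\rangle=\sqrt{\frac{w_{kl}}2}\left(\frac{|k\rangle}{s_k}\pm\frac{|l\rangle}{s_l}\right)\quad(k<l),\qquad|b_k\rangle=\frac{\sqrt{w_{kk}}}{s_k}|k\rangle . \tag{9}
$$

These form a POVM, because the cross terms cancel between the two signs and the coefficient of $[k]$ is $\sum_lw_{kl}/p_k=1$.

The number of non-zero vectors in Eq. (9) equals the number of ordered pairs $(k,l)$ with $w_{kl}>0$. The endpoints of the arcs and their reflections cut the circle into at most $2d$ pieces, and each piece contributes to one ordered pair. Both parties therefore have at most $2d$ outcomes, so one auxiliary qubit each is enough.

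The test rejects exactly when Bob obtains some $b_{kl}^\sigma$ and Alice's outcome satisfies $H_{xk}H_{xl}=-\sigma$. For such outcomes,

$$
\langle a_x,b^\sigma_{kl}|f\rangle=\sqrt{\frac{w_{kl}}{2N}}\,H_{xk}\,(f_k-f_l), \tag{10}
$$

which vanishes for the target. For each $x$ and each pair $k<l$, exactly one sign rejects. Summing over outcomes and averaging over $t$, the rejection operator $T$ satisfies

$$
\langle f|T|f\rangle=\frac12\sum_{k<l}\mathbb E\,w_{kl}\,|f_k-f_l|^2=\frac12V(f). \tag{11}
$$

For $j\neq k$, the same count gives

$$
\langle jk|T|jk\rangle=\sum_{l\ne k}\frac{\mathbb E\,w_{kl}}{2p_k}=\frac{1-p_k}2 . \tag{12}
$$

We now average over phases and exchange the roles of the parties half of the time. The rejection operator becomes

$$
\bar T=\frac12\left(1-[\psi]-\sum_{j\ne k}\frac{p_j+p_k}2\,[jk]\right). \tag{13}
$$

This is exactly half the rejection operator of the symmetrized adaptive test in Ref. [3], and we complete the strategy as is done there. In a second test, both parties measure the Schmidt basis and reject outcomes $j\ne k$ with probability $(p_j+p_k)/(p_0+p_1)$. With $\nu$ as in Eq. (4), we run the pair test with probability $2\nu$ and the second test with probability $1-2\nu=\nu(p_0+p_1)/2$. The terms in $[jk]$ cancel, which proves Eq. (4).

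The constant $2/5$ is close to optimal, because non-adaptive strategies obey the one-way bound of Refs. [4,5]. To see this directly, take a target of Schmidt rank two and compress the measurements to its local supports. Refine Alice's POVM into rank-one elements $[a]$. Given the outcome $a$, Bob's conditional state $\psi_a=\langle a|\psi\rangle$ must be accepted with certainty, so

$$
\Omega\ge\mathbb E\sum_a[a]\otimes[\hat\psi_a]\qquad\text{and hence}\qquad\mathrm{Tr}_B\,\Omega\ge1.
$$

Together with Eq. (2), this gives

$$
\nu\,(1+p_0)\le\langle10|R|10\rangle+\langle11|R|11\rangle\le1 . \tag{14}
$$

Letting $p_0\to1$, we conclude that *for every $d\geq 2$, the best gap that can be guaranteed for all targets lies between $2/5$ and $1/2$.*

For the values $\epsilon=0.01$ and $\delta=0.1$ used in Ref. [6], Eqs. (3) and (4) give at most $575$ copies, in every dimension and at every time in the squeezing evolution. At $d=21$, testing one $\phi_i$ per copy requires more than $4600$ copies, and the strategy of Ref. [7] requires about $1.9\times10^4$.

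The improvement is in this uniform guarantee. The special cases of Sec. III A remain better served by their own strategies. The nominal qutrit counts of Ref. [6], which are $460$ at $\tau=0$ and $695$ at $\tau=\pi$, lie on either side of ours.

### B. Verification without auxiliary systems

The original setting of Ref. [2] allows only projective measurements on the systems themselves. Here too, *every two-qudit target has a non-adaptive strategy, in which each party measures an orthonormal basis of $\mathbb C^d$, with*

$$
\nu\ge\frac3{59}>\frac1{20}. \tag{15}
$$

We run the pair test on a random set $S$ of at most half the levels. When Alice's outcome lies in $S$, Bob's remaining levels are empty for every state in $\mathcal D$. He can therefore use them in place of the auxiliary qubit.

Appendix A gives the details and treats small dimensions separately. In every dimension, it provides a random basis test that never rejects the target and satisfies

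$$
\langle f|T|f\rangle\ge\lambda V(f),\qquad\lambda=\frac3{56}. \tag{16}
$$

After phase averaging, $T$ is block diagonal and is positive semidefinite on $\mathcal D^\perp$. We run this test with probability $1/(1+\lambda)$. Otherwise we measure the Schmidt basis and reject all unequal outcomes. The gap is at least $\lambda/(1+\lambda)=3/59$, as claimed.

### C. Fidelity estimation

Strategies of the form in Eq. (4) are called homogeneous, and their rejection rate determines the fidelity [3,8]. A state $\rho$ with $F=\langle\psi|\rho|\psi\rangle$ is rejected with probability exactly $\nu(1-F)$. If $K$ out of $M$ independent copies are rejected, then $\tilde F=1-K/(\nu M)$ is an unbiased estimator with

$$
\mathrm{Var}\,\tilde F=\frac{(1-F)\,(1-\nu(1-F))}{\nu M}\le\frac{5(1-F)}{2M}. \tag{17}
$$

By Hoeffding's inequality, $M\ge\frac{25}8\epsilon^{-2}\ln(2/\delta)$ ensures $|\tilde F-F|\le\epsilon$ with probability at least $1-\delta$.

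For comparison, the Gell-Mann protocol of Ref. [6] spends on average at least $\frac12\epsilon^{-2}\ln(2/\delta)$ copies on each non-zero coefficient built from two off-diagonal generators. At full Schmidt rank there are $d(d-1)$ of these.

Randomized local measurements [16] offer another route to a dimension-independent additive error. Equation (17) has the further property that the variance vanishes as $F\to1$. An infidelity $\epsilon$ is therefore resolved to a fixed relative accuracy with $O(1/\epsilon)$ copies.

## V. Multi-qudit quantum state verification

We now ask whether the independence of $d$ survives for $n$ qudits. Let $\nu^*(\psi)$ be the supremum of the gap over all non-adaptive strategies. *For all $n,d\ge2$,*

$$
\frac{2}{5(2n-3)}\,d^{2-n}\ \le\ \nu^*(\psi)\ \le\ \frac{nd(d-1)}{d^n-1}\ \le\ n\,d^{2-n}. \tag{18}
$$

*The lower bound holds for every target, and the upper bound on $\nu^*$ holds outside a set of Haar measure zero.* Three generic qudits thus already need a number of copies proportional to $d$.

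For the lower bound, consider a POVM $\mathcal A$ of product vectors $a_x$ on the first $m$ qudits. With $\psi_x=\langle a_x|\psi\rangle$, define

$$
G(\mathcal A)=\sum_x[a_x]\otimes(1-[\hat\psi_x]). \tag{19}
$$

Appendix B shows that $\mathcal A$ can always be chosen so that

$$
G(\mathcal A)\ge\frac{1-[\psi]}{2m+1}. \tag{20}
$$

Set $m=n-2$, and let the shared randomness select $x$ in advance with probability $\|a_x\|^2/d^m$. Each of the first $m$ parties tests for its own factor of $\hat a_x$. The last two parties run the strategy of Sec. IV A for $\hat\psi_x$, or the product test if this state is unentangled. If $\psi_x=0$, they always report a failure.

The copy is rejected when the first $m$ parties all find their factors and the last two report a failure. This never happens for the target. The rejection operator satisfies $R\ge\frac25d^{-m}G(\mathcal A)$, which gives the lower bound.

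For the upper bound, Appendix C shows that for almost every target, all non-adaptive strategies satisfy

$$
\mathrm{Tr}\,R\le nd(d-1). \tag{21}
$$

Taking the trace of Eq. (2) gives the second inequality in Eq. (18). The third follows from $d^{n-1}(d-1)\le d^n-1$.

Equation (20) also has a consequence for adaptive verification. The POVM in Appendix B can be measured one party at a time. Taking $m=n-1$, and letting the last party test for $\hat\psi_x$, verifies any $n$-qudit state with adaptive local POVMs and gap at least $1/(2n-1)$. This extends the scaling of Ref. [11] from qubits to every dimension. The guarantee of Ref. [10], which uses projective measurements, is $2^{1-n}$.

## VI. Conclusions

We have shown that every bipartite pure state, including every two-qudit squeezed state, can be verified without adaptivity from a number of copies that does not depend on the dimension. With one auxiliary qubit per party, the leading worst-case cost is within $25\%$ of the non-adaptive optimum, and the same data estimate the fidelity. Projective measurements on the qudits alone change only the constant. For generic states, each further party multiplies the cost by a factor of order $d$.

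We have not determined the exact constants. The worst-case two-qudit gap lies between $2/5$ and $1/2$, the value $3/59$ is unlikely to be sharp, and the two sides of Eq. (18) differ by a factor of order $n^2$. Our strategies also assume arbitrary local control. For large atomic ensembles, it would be useful to know how much of their efficiency can be kept with a restricted set of operations.

## Appendix A: The projective test

Here we prove Eq. (16). As before, $d$ is the Schmidt rank.

For $d\le7$, choose a uniformly random maximum matching of the levels. Each pair is matched with probability at least $1/d$. For each matched pair $k<l$ we use the two-qubit test of Ref. [2]. The bases of Alice and Bob contain

$$
\frac{\sqrt{s_l}\,|k\rangle+\sqrt{s_k}\,|l\rangle}{\sqrt{s_k+s_l}}\qquad\text{and}\qquad\frac{\sqrt{s_l}\,|k\rangle-\sqrt{s_k}\,|l\rangle}{\sqrt{s_k+s_l}}
$$

respectively, and this joint outcome is rejected. Vectors from different pairs are orthogonal, so such bases exist. The amplitude of the rejected outcome on $|f\rangle$ is $s_ks_l(f_k-f_l)/(s_k+s_l)$. Since $(s_k+s_l)^2\le2$, we obtain $\langle f|T|f\rangle\ge V(f)/(2d)\ge V(f)/14$, which is enough.

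For $d\ge8$, let $N$ now be the largest power of two with $2N\le d$. Then $N\ge4$ and $d\le4N-1$. Let $S$ consist of the level $0$ and a uniformly random set of $N-1$ other levels, and put $P_S=\sum_{k\in S}p_k$.

Consider the pair test for the state $P_S^{-1/2}\sum_{k\in S}s_k|kk\rangle$. Alice's $N$ vectors are an orthonormal basis of $\mathbb C^S$. She completes them with the remaining levels, on which the test accepts. Bob has at most $2N\le d$ vectors, so by Sec. II they are the projections onto $\mathbb C^S$ of an orthonormal basis of $\mathbb C^d$. He measures this basis, and the rejection rule is unchanged.

For $|f\rangle\in\mathcal D$, the vector $\langle a_x|f\rangle$ lies in $\mathbb C^S$, so Bob's additional components do not affect the rejected amplitudes. The target is therefore never rejected, and Eq. (11) gives

$$
\langle f|T|f\rangle=\frac12\sum_{k<l}c_{kl}\,p_kp_l|f_k-f_l|^2,\qquad c_{kl}=\mathbb E\,\frac{\mathbf 1_{k,l\in S}}{P_S}. \tag{A1}
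$$

Define

$$
q=\frac{N-1}{d-1},\qquad u=\frac{N-2}{d-2},\qquad A=u+2(1-u)p_0 .
$$

For distinct $k,l\ne0$, we have $\Pr(k\in S)=q$ and $\Pr(k,l\in S)=qu$. Conditioned on either event, every further non-zero level belongs to $S$ with probability at most $u$. Since $p_0$ is the largest weight,

$$
\begin{aligned}
\mathbb E(P_S\mid k\in S)&\le u+(1-u)(p_0+p_k)\le A,\\
\mathbb E(P_S\mid k,l\in S)&\le u+(1-u)(p_0+p_k+p_l)\le2A .
\end{aligned}
$$

Jensen's inequality gives $c_{0k}\ge q/A$ and $c_{kl}\ge qu/(2A)$. Using Eq. (5), we find

$$
\begin{aligned}
2\langle f|T|f\rangle&\ge\frac{qu}{2A}V(f)+\frac{q(2-u)}{2A}\,p_0\sum_kp_k|f_k-f_0|^2\\
&\ge\frac q{2A}\big(u+(2-u)p_0\big)V(f)\ \ge\ \frac q2V(f).
\end{aligned} \tag{A2}
$$

Finally, $q\ge(N-1)/(4N-2)\ge3/14$, which proves Eq. (16).

## Appendix B: A product measurement for any target

We prove Eq. (20) by induction on $m$, allowing the unmeasured system to have any finite dimension. Treating one party at a time follows the qubit argument of Ref. [11]. The additional ingredient is a two-level filter, like that in Sec. IV A, which removes the restriction to qubits.

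For $m=0$, Eq. (20) is an equality. For $m\ge1$, expand the target in any basis of the first qudit,

$$
|\psi\rangle=\sum_kr_k|e_k\rangle,\qquad|e_k\rangle=|k\rangle|\chi_k\rangle,
$$

with $r_k\ge0$ and unit vectors $\chi_k$. Let $Q=\sum_k[e_k]$. We construct two POVMs.

In the first, $\mathcal A'$, the first party measures $k$, and the next $m-1$ parties use the POVM that the induction hypothesis provides for $\chi_k$. Then

$$
G(\mathcal A')\ge\frac1{2m-1}\sum_k[k]\otimes(1-[\chi_k])=\frac{1-Q}{2m-1}. \tag{B1}
$$

If $r_k=0$, the corresponding block of $G$ is the identity, so the bound still holds.

For the second, fix $k<l$ and let $\phi^\pm_{kl}=(e_k\pm e_l)/\sqrt2$. These states are orthogonal, and we distinguish them by the method of Walgate *et al.* [17]. Every traceless complex matrix has zero diagonal in some orthonormal basis [18]. Apply this to the reduction of $|\phi^+_{kl}\rangle\langle\phi^-_{kl}|$ to the first qudit. It gives a basis in which every outcome leaves the two conditional vectors orthogonal.

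Repeating this for each outcome and each successive party gives an orthonormal basis of product vectors $u_{kl,y}$ on the first $m$ qudits, with $\langle u_{kl,y}|\phi^+_{kl}\rangle\perp\langle u_{kl,y}|\phi^-_{kl}\rangle$ for all $y$. Let $G_{kl}$ be the operator in Eq. (19) for this basis and the target $\phi^+_{kl}$. It is a projector that fixes $\phi_{kl}^-$, so $G_{kl}\ge[\phi^-_{kl}]$.

On the first qudit, define $F_{kl}=r_l[k]+r_k[l]$. Then

$$
F_{kl}\,\psi=\sqrt2\,r_kr_l\,\phi^+_{kl},\qquad\sum_{k<l}F_{kl}^2=\sum_k(1-r_k^2)[k].
$$

The vectors $F_{kl}u_{kl,y}$ are product vectors. We complete them to a POVM $\mathcal A''$ by adding the vectors $r_k|k\rangle$, tensored with any product basis of the other $m-1$ qudits. The conditional vector of $\psi$ for the outcome $F_{kl}u_{kl,y}$ is a multiple of $\langle u_{kl,y}|\phi^+_{kl}\rangle$. Therefore

$$
G(\mathcal A'')\ge\sum_{k<l}F_{kl}G_{kl}F_{kl}\ge\frac12\sum_{k<l}[\,r_le_k-r_ke_l\,]=\frac12\,(Q-[\psi]). \tag{B2}
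$$

Choose $\mathcal A'$ with probability $(2m-1)/(2m+1)$ and $\mathcal A''$ with probability $2/(2m+1)$. The mixture is again a POVM of product vectors that can be measured one party at a time. Adding Eqs. (B1) and (B2) with these weights proves Eq. (20).

## Appendix C: Counting rejected outcomes

We first show that, for almost every $\psi$, at most $nd(d-1)$ of the amplitudes $\langle b_1,\dots,b_n|\psi\rangle$ vanish when each $b_i$ runs over a basis $B_i$ of $\mathbb C^d$. This holds for all choices of bases at once, including non-orthogonal ones. The argument is a parameter count of the kind used for multipartite normal forms [19].

The amplitudes are the coefficients of $\psi$ in the product of the dual bases. Suppose they vanish on an index set $Z$ with $|Z|>nd(d-1)$. Rescaling a dual vector does not change $Z$, so we may set one entry of each equal to $1$. There are finitely many choices of $Z$ and of these entries. For each choice, $\psi$ lies in the image of a polynomial map in

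$$
nd(d-1)+d^n-|Z|<d^n
$$

complex variables. Such an image has measure zero in $\mathbb C^{d^n}$. The exceptional set is invariant under scaling, so it also has measure zero on the unit sphere.

Now fix a target outside this set and one setting of a strategy. Refine each party's POVM into rank-one elements $[a^{(i)}_x]$, keeping the decision rule. Let $Z_\psi$ be the set of joint outcomes that have zero amplitude on $\psi$. Only these may be rejected, so the rejection operator $T$ of this setting obeys

$$
\mathrm{Tr}\,T\le\sum_{(x_1,\dots,x_n)\in Z_\psi}\ \prod_{i=1}^n\|a^{(i)}_{x_i}\|^2 . \tag{C1}
$$

Independently for each party, draw a set $B_i$ of $d$ outcomes with probability $|\det(a_x^{(i)})_{x\in B_i}|^2$. By the Cauchy–Binet formula, these probabilities sum to $\det\sum_x[a_x^{(i)}]=1$. The same formula, with one vector omitted, gives

$$
\Pr(x\notin B_i)=\det\big(1-[a^{(i)}_x]\big)=1-\|a^{(i)}_x\|^2 .
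$$

The right-hand side of Eq. (C1) is therefore the expected size of $Z_\psi\cap(B_1\times\dots\times B_n)$. Every set drawn with positive probability is a basis, so this size is at most $nd(d-1)$. Averaging over the settings proves Eq. (21).

## References

[1] S. T. Flammia and Y.-K. Liu, Phys. Rev. Lett. **106**, 230501 (2011); M. P. da Silva, O. Landon-Cardinal, and D. Poulin, Phys. Rev. Lett. **107**, 210404 (2011).

[2] S. Pallister, N. Linden, and A. Montanaro, Phys. Rev. Lett. **120**, 170502 (2018).

[3] Z. Li, Y.-G. Han, and H. Zhu, Phys. Rev. A **100**, 032316 (2019).

[4] X.-D. Yu, J. Shang, and O. Gühne, npj Quantum Inf. **5**, 112 (2019).

[5] K. Wang and M. Hayashi, Phys. Rev. A **100**, 032315 (2019).

[6] R. P. Rundle, "Efficient verification and fidelity estimation of discrete bipartite squeezed states," arXiv:2106.00533.

[7] Y. Li, H. Zhang, Z. Li, and H. Zhu, "Minimum number of experimental settings required to verify bipartite pure states and unitaries," arXiv:2112.13638.

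[8] H. Zhu and M. Hayashi, "Optimal verification and fidelity estimation of maximally entangled states," arXiv:1901.09772.

[9] J.-Y. Wu, "Adaptive state fidelity estimation for higher dimensional bipartite entanglement," arXiv:2009.07741.

[10] Y. Li and H. Zhu, "Universal and efficient quantum state verification via Schmidt decomposition and mutually unbiased bases," arXiv:2506.19809.

[11] M. Gupta, W. He, and R. O'Donnell, "Few single-qubit measurements suffice to certify any quantum state," arXiv:2506.11355.

[12] H.-Y. Huang, J. Preskill, and M. Soleimanifar, "Certifying almost all quantum states with few single-qubit measurements," arXiv:2404.07281.

[13] A. Coladangelo, J. Li, and J. Slote, "Robust quantum state certification and uncertainty principles for total influence," arXiv:2607.27184.

[14] Y. Cao and G. Bai, "Sharp transitions of copy complexity in local certification of typical pure states," arXiv:2611.34742.

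[15] Z. Bar-Yossef, T. S. Jayram, and I. Kerenidis, "Exponential separation of quantum and classical one-way communication complexity," Proc. 36th ACM STOC (2004).

[16] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[17] J. Walgate, A. J. Short, L. Hardy, and V. Vedral, Phys. Rev. Lett. **85**, 4972 (2000).

[18] P. A. Fillmore, Amer. Math. Monthly **76**, 167 (1969).

[19] H. A. Carteret, A. Higuchi, and A. Sudbery, J. Math. Phys. **41**, 7932 (2000).
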